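# Optimal Compression of Crystal Energy Landscapes with Transport-Pooled Kolmogorov–Arnold Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compact composition-only models predict crystal energies from a few weighted sums of element embeddings. How many features they need, and whether sums are the best features, has been studied empirically. Here we treat both questions rigorously for quantum alloy Hamiltonians in which each element enters through $d$ parameters. We introduce the Transport-Pooled Kolmogorov–Arnold Network (TPKAN) and prove that $O(\epsilon^{-d/2})$ features give formation energies to accuracy $\epsilon$, for any number of elements and any cell size. Every weighted-sum model, including the Element-Weighted KAN, needs $\Omega(\epsilon^{-\max(2d/3,\,d-1)})$ features for one explicit Hamiltonian, however it is trained. No continuous descriptor shared across Hamiltonians improves on the exponent $d/2$. For $d=1$ the new descriptor has a closed form and is optimal for total energies to within one feature. These are worst-case theorems, and no numerical benchmark is reported.

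---

Screening materials before their structures are known requires a map from chemical formula to energy. Several recent compact models build this map in the same way. Element $i$ receives a vector $e_i\in\mathbb R^n$, and a compound with atomic fractions $r_i$ is assigned

$$\hat y=\sum_i r_ic_i+F\Big(\sum_i r_ie_i\Big), \tag{1}$$

where the $c_i$ are optional reference energies. In the Element-Weighted Kolmogorov–Arnold Network (EWKAN) of Zu, Mao, Felser and Zhang [1], $F$ is a KAN [2] of shape $[n,2n+1,1]$. They report a formation-energy error of 0.155 eV/atom at $n=10$, and an embedding axis that correlates with electronegativity at $n=7$. The band-gap model of Ma et al. [3], the composition model of Rignanese [4] and the seven-facet hull of Tahmassebpur et al. [5] also have the form (1).

These studies leave two questions open. First, none of them derives an error bound from a Hamiltonian. Second, they do not determine whether a weighted sum is an efficient way to summarize a formula. The formation-energy error is still falling at the largest $n$ tested in Ref. [1] and in the composition model of Ref. [4]. Nonlinear pooling by attention works well in practice [6], but we know of no comparable bound for it.

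Our approach draws on the approximation of convex functions. Gopalan et al. [7] showed that about $\epsilon^{-2/3}$ linear statistics are necessary and sufficient to determine all convex Lipschitz averages of a distribution on an interval. Siegel and Xu [8] obtained the corresponding lower-bound exponent $2d/3$ for ridge functions in mean square. Cubature of convex functions is known to reach order $n^{-2/d}$ for the uniform measure [9], and second-order bounds are known for one-dimensional quantizers [10]. Optimal transport has been used to compare formulas [11], to embed and pool measures [12], and to relate quantization to polyhedral approximation [13].

We prove that a coarse sample of a transport potential determines the energy of an alloy, at the best possible rate in every dimension. The resulting model needs polynomially fewer features than any model of the form (1). All proofs are in the Supplemental Materials.

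We first specify the landscapes to be predicted. Element $i$ has parameters $v_i\in Q=[0,1]^d$, so a composition is a finitely supported probability measure $\mu=\sum_i r_i\delta_{v_i}$. A cell $S$ with $M$ sites, decorated with parameters $p_1,\dots,p_M\in Q$, has energy $E_S(p_1,\dots,p_M)$. We make one assumption.

**(A)** With the other sites fixed, $E_S$ is concave in $p_l$, and it changes by at most $L\|p_l-p_l'\|_1$ when $p_l$ is replaced by $p_l'$.

Condition (A) holds whenever the Hamiltonian is affine in each $p_l$ separately and its derivative in each parameter has norm at most $L$. Indeed, the variational principle writes the ground-state energy, or the electronic free energy, as a minimum of such affine functions. This covers element-dependent orbital energies, Hubbard repulsions and hoppings of product form. All element-independent terms are arbitrary, and no spectral gap or weak coupling is assumed.

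We call each of the following energies per atom $\mathcal E(\mu)$ an *admissible landscape*. Throughout, $E_S/M$ is assumed bounded below.

- **Convex hull.** The infimum of the mean of $E_S/M$ over finite mixtures of decorated cells with mean composition $\mu$. The cells come from any fixed family of structures.
- **Random solid solution.** The mean of $E_S/M$ when the sites of a fixed cell are occupied independently according to $\mu$.
- **Lowest polymorph.** The infimum of $E_S/M$ over a family of $M$-site cells and their decorations with exact composition $\mu$. Here we also require $E_S$ to be jointly concave, as it is for on-site couplings.

The formation energy differs from $\mathcal E$ by a term $\sum_i r_ic_i$, so upper bounds on the error apply to both.

The TPKAN descriptor is built in two steps. First, the cube is divided among the elements present in proportion to their fractions. By Brenier's theorem [14], there is a convex function on $Q$, unique up to a constant, whose gradient carries the uniform measure on $Q$ to $\mu$. It has the form

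$$u_\mu(x)=\max_{i:\,r_i>0}\,(v_i\cdot x-\psi_i). \tag{2}$$

The offsets $\psi_i$ solve a convex problem with one variable per constituent [15]. We fix the constant by $u_\mu(0,\dots,0)+u_\mu(1,\dots,1)=0$.

Second, we form the smoothed conjugate

$$U_\mu(y)=\max_{x\in Q}\Big[x\cdot y-\tfrac12|x|^2-u_\mu(x)\Big] \tag{3}$$

and sample it on the grid $Y_m=\{1/m,3/m,\dots,(2m-1)/m\}^d$. The complete model is

$$z(\mu)=\big(U_\mu(y)\big)_{y\in Y_m},\qquad \hat y=\sum_i r_ic_i+\mathrm{KAN}\big(z(\mu)\big). \tag{4}$$

It has $n=m^d$ features. It stores $d+1$ numbers per element at every accuracy, whereas the embedding table in (1) grows with $n$.

**Theorem 1 (accuracy).** *Let $n=m^d$ and*

$$\epsilon_n=\frac{L}{2n^2}\quad(d=1),\qquad \epsilon_n=d^2L\,n^{-2/d}\quad(d\ge2).$$

*The descriptor $z$ is continuous under weak convergence of compositions. For every admissible landscape there is a KAN $F$ of shape $[n,2n+1,1]$, with continuous edge functions, such that*

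$$|\mathcal E(\mu)-F(z(\mu))|\le\epsilon_n$$

*for every composition. The function $F$ is $4dL$-Lipschitz in the maximum norm. Quadratic splines on sufficiently fine grids attain any error larger than $\epsilon_n$.*

The bound is independent of the number of elements, the number of constituents and the cell size. The descriptor does not depend on the Hamiltonian either. Weighted sums cannot match this rate even when their embedding is optimized for one known Hamiltonian. Below, $c_d>0$ denotes a constant that depends only on $d$.

**Theorem 2 (limit of weighted sums).** *For every $d$ there is a three-level dimer Hamiltonian satisfying (A) with the following property. Let $\epsilon/L$ be sufficiently small, and take a finite table of elements that comes within $\ell^1$ distance $\epsilon/L$ of every point of $Q$. Suppose a model (1), with arbitrary $e_i$, $c_i$ and $F$, predicts the hull formation energy to accuracy $\epsilon$ for all compositions with at most $n+4$ constituents. Then*

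$$n\ge c_d\,(L/\epsilon)^{\max(2d/3,\;d-1)}.$$

*The same holds for the random solid solution.*

Table I compares the two results. The separation is polynomial for every $d$ and approaches a square as $d$ grows. Since $F$ is arbitrary in Theorem 2, a deeper or wider network cannot remove it.

**Table I.** Exponent $\alpha$ in the number of features, $n\sim(L/\epsilon)^\alpha$.

| Parameters per element | 1 | 2 | 3 | 4 | $d\ge3$ |
|---|---|---|---|---|---|
| EWKAN and all models (1), necessary | 2/3 | 4/3 | 2 | 3 | $d-1$ |
| TPKAN, sufficient | 1/2 | 1 | 3/2 | 2 | $d/2$ |

No other continuous pooling rule has a better rate, provided it is fixed before the Hamiltonian is chosen. Some such condition is necessary, because otherwise the energy itself could serve as the only feature.

**Theorem 3 (optimality).** *Let $z$ be any weakly continuous map from compositions to $\mathbb R^n$, $n\ge1$.*

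*(a) There is an admissible landscape for which every predictor $\sum_i r_ic_i+F(z(\mu))$ has a formation-energy error of at least $c_dL\,n^{-2/d}$ at some composition.*

*(b) If $d=1$, there is an admissible landscape for which every predictor $F(z(\mu))$ misses $\mathcal E$ by at least $L/[2(n+1)^2]$ at some composition.*

By (b), no continuous descriptor with $n-1$ features has a better worst-case error than TPKAN has with $n$.

The case $d=1$ also shows what the features mean. Consider the correlated alloy

$$H_S=K_S+L\sum_l p_l\,(\hat N_l-1),\qquad 0\le\hat N_l\le2, \tag{5}$$

at a fixed electron filling. The operator $K_S$ contains the hopping and interactions, and $Lv_i$ is the orbital energy of element $i$. A small $v_i$ thus means a high electronegativity. Order the elements by increasing $v_i$ and put $R_i=r_1+\dots+r_i$, with $R_0=0$. Then

$$U_\mu(y)=\frac12\sum_i\Big[r_iv_i+(y-v_i-R_{i-1})_+^2-(y-v_i-R_i)_+^2\Big]. \tag{6}$$

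Up to units and normalization, $u_\mu(x)$ is the energy of filling a fraction $x$ of the atomic orbitals from the bottom. Likewise, $-U_\mu(y)$ is the grand potential of those orbitals at chemical potential $y$, with a quadratic charging energy.

If the orbital energies span $L=10$ eV, seven features guarantee an error of at most $10/98\approx0.10$ eV/atom. Fifteen guarantee $10/450\approx0.022$ eV/atom. These bounds hold for every lattice and interaction in (5).

In this model the connection with electronegativity can be proved, as a monotone form of Pauling's rule [16].

**Proposition 4.** *For (5), the equiatomic hull formation energy of elements $i$ and $j$ is $-g(|v_i-v_j|)$, where $g$ is convex and nondecreasing with $g(0)=0$. If $g$ is strictly increasing, these energies determine the order of the $v_i$ up to reversal.*

The transport potential also identifies which constituents of a complex alloy matter.

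**Proposition 5.** *For every $\mu$ and $m$ there is a composition $\nu$, made of at most $(d+1)m^d$ of the constituents of $\mu$, such that*

$$|\mathcal E(\mu)-\mathcal E(\nu)|\le \frac{d^2L}{2m^2}$$

*for all hull and random-solution landscapes simultaneously. The order in $m$ is optimal.*

Because one descriptor serves all Hamiltonians, it also serves all electron fillings. Let $\mathcal E_\pm$ be the landscapes with $\pm\delta$ additional electrons per atom. The removal energy $(\mathcal E_--\mathcal E)/\delta$ is then predicted within $2\epsilon_n/\delta$. The finite-doping gap $(\mathcal E_++\mathcal E_--2\mathcal E)/\delta$ of Ref. [17] is predicted within $4\epsilon_n/\delta$. We claim nothing about the limit $\delta\to0$ or the surface contribution to a work function.

The results have three limitations. First, condition (A) with small $d$ is a modeling assumption, and we do not claim a lower error on the density-functional datasets of Ref. [1]. Second, we count pooled features and embedding parameters, and we do not bound spline coefficients or training data. Third, the separation is asymptotic and concerns many-component systems. If every compound has at most $k$ constituents, a generic weighted sum with $2k-1$ entries already distinguishes all compositions, because any $2k$ generic points of $\mathbb R^{2k-1}$ are affinely independent.

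In conclusion, the number of continuous features needed to resolve all admissible landscapes to accuracy $\epsilon$ is of order $(L/\epsilon)^{d/2}$. Transport pooling attains this order, and weighted sums of element embeddings do not.

## Supporting Information

Energy difference between two compositions; comparison of transport potentials; accuracy of the transport-pooled model; a charge-transfer dimer; lower bound for weighted sums; optimality of the descriptor; electronegativity ordering; reduction to few constituents.

## Data Availability

No data were generated and no computations were run.

---

# Supplemental Materials

## Energy Difference Between Two Compositions

Let $\mathcal C$ be the set of convex functions on $\mathbb R^d$ that are 1-Lipschitz in the $\ell^1$ norm, and define

$$D(\mu,\nu)=\sup_{f\in\mathcal C}\Big|\int f\,d\mu-\int f\,d\nu\Big|.$$

A spherical analogue of this distance appears in Ref. [18].

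**Lemma S1.** *Every admissible landscape satisfies $|\mathcal E(\mu)-\mathcal E(\nu)|\le L\,D(\mu,\nu)$.*

*Proof.* Write $\mu=\sum r_i\delta_{v_i}$ and $\nu=\sum r_j'\delta_{v_j'}$ with positive weights. For a coupling $\pi$ of $r$ and $r'$, put $\bar v_i=\sum_j\pi_{ij}v_j'/r_i\in Q$. Choose $\pi$ to minimize

$$\tau=\sum_i r_i\|v_i-\bar v_i\|_1 .$$

We first show that $\tau\le D$, which is a finite case of the duality in Ref. [19]. By the minimax theorem,

$$\tau=\max_{\|s_i\|_\infty\le1}\ \min_\pi\ \sum_{ij}\pi_{ij}\,s_i\cdot(v_i-v_j').$$

For the maximizing $s_i$, linear programming duality gives numbers $a_i,b_j$ with

$$a_i-b_j\le s_i\cdot(v_i-v_j'),\qquad \tau=\sum_i r_ia_i-\sum_j r_j'b_j .$$

The function $f(v)=\max_i[a_i+s_i\cdot(v-v_i)]$ belongs to $\mathcal C$, and it satisfies $f(v_i)\ge a_i$ and $f(v_j')\le b_j$. Hence $\tau\le D$.

Now take a decorated cell. Independently at each site, replace element $i$ by element $j$ with probability $\pi_{ij}/r_i$. Call the new decoration $p'$. Its mean $\bar p$ is the old decoration with each $v_i$ replaced by $\bar v_i$. Applying Jensen's inequality one site at a time, and then the Lipschitz bound in (A), gives

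$$\mathbb E\,E_S(p')\le E_S(\bar p)\le E_S(p)+L\sum_l\|p_l-\bar p_l\|_1. \tag{S1}$$

Divide by $M$ and average over an ensemble with mean composition $\mu$. The last term becomes $L\tau$. The new ensemble has mean composition $\nu$, and its sites are independent with law $\nu$ if the old ones were independent with law $\mu$. Thus $\mathcal E(\nu)\le\mathcal E(\mu)+L\tau$ for the hull and for the random solution.

For the lowest polymorph, list the $M$ atoms of each composition. Give a pair of atoms of types $i,j$ the weight $\pi_{ij}/(Mr_ir_j')$. This $M\times M$ matrix is doubly stochastic, so it is a mixture of permutation matrices by Birkhoff's theorem. Hence $\bar p$ is the mean of random decorations $p'$ with exact composition $\nu$. Joint concavity gives (S1) and the same conclusion.

Exchanging $\mu$ and $\nu$ completes the proof. ∎

## Comparison of Transport Potentials

The next lemma is a quantitative form of the comparison principle for convex functions in Ref. [20]. Put $\kappa_1=2$ and $\kappa_d=4d$ for $d\ge2$.

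**Lemma S2.** *Let $w=u_\mu-u_\nu$ on $Q$. Then*

$$D(\mu,\nu)\le2d\,(\max w-\min w),\qquad D(\mu,\nu)\le\kappa_d\|w\|_\infty .$$

*Proof.* Formula (2) defines both potentials on all of $\mathbb R^d$. Mollifying them and $f\in\mathcal C$ preserves convexity and the gradient bounds. The mollified functions converge uniformly, and their gradients converge almost everywhere. By dominated convergence we may therefore assume that all three functions are smooth.

Put $u_t=u_\nu+tw$, which is convex for $0\le t\le1$, and define

$$X(x)=\int_0^1(\nabla f)(\nabla u_t(x))\,dt .$$

Every component of $X$ lies in $[-1,1]$. The product of two positive semidefinite matrices has nonnegative trace, so

$$\operatorname{div}X=\int_0^1\operatorname{tr}\big[(\nabla^2f)(\nabla u_t)\,\nabla^2u_t\big]\,dt\ge0 .$$

Let $w_0=w-\min w\ge0$, and let $\mathbf n$ be the outward normal. Then

$$\int f\,d(\mu-\nu)=\int_QX\cdot\nabla w=\int_{\partial Q}w_0\,X\cdot\mathbf n-\int_Qw_0\operatorname{div}X\le2d\max w_0 ,$$

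because $\partial Q$ consists of $2d$ faces of unit area. By symmetry in $\mu$ and $\nu$, this proves the first bound, and also the second for $d\ge2$.

For $d=1$, the normalization gives $w(0)=-w(1)$. Since $X'\ge0$,

$$\int_0^1Xw'=w(1)\,[X(1)+X(0)]-\int_0^1wX'\le\|w\|_\infty\big(|X(1)+X(0)|+X(1)-X(0)\big).$$

The last factor equals $2\max(|X(0)|,|X(1)|)\le2$. ∎

## Accuracy of the Transport-Pooled Model

The grid $Y_m$ samples position plus slope, following Dudley's idea for approximating convex bodies [21].

**Lemma S3.** $\ \|u_\mu-u_\nu\|_\infty\le\|z(\mu)-z(\nu)\|_\infty+d/(2m^2)$.

*Proof.* For $x\in Q$, definition (3) gives $u_\mu(x)+|x|^2/2\ge x\cdot y-U_\mu(y)$. Equality holds at $y=x+v_i\in[0,2]^d$, where $i$ attains the maximum in (2). Hence

$$u_\mu(x)+\tfrac12|x|^2=\max_{y\in[0,2]^d}\,[x\cdot y-U_\mu(y)] .$$

It therefore suffices to bound $W=U_\mu-U_\nu$ on $[0,2]^d$.

The function $U_\mu$ is the conjugate of a 1-strongly convex function. It is thus convex with a 1-Lipschitz gradient, and $\nabla U_\mu(y)$ is the maximizer in (3). All slopes of $u_\mu$ lie in $Q$, so this maximizer has $x_a=0$ when $y_a=0$, and $x_a=1$ when $y_a=2$. The same is true for $\nu$. The normal derivative of $W$ consequently vanishes on every face of $[0,2]^d$.

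It follows that $\nabla W(y^*)=0$ at any maximum point $y^*$, even on the boundary. Some $y\in Y_m$ has $|y-y^*|^2\le d/m^2$. Convexity of $U_\mu$ and the Lipschitz bound on $\nabla U_\nu$ give

$$W(y)\ge W(y^*)-\tfrac12|y-y^*|^2\ge W(y^*)-\frac d{2m^2}.$$

The same argument applies to $-W$. ∎

*Proof of Theorem 1.* In all dimensions, $\epsilon_n=\kappa_dLd/(4m^2)$. The three lemmas give

$$|\mathcal E(\mu)-\mathcal E(\nu)|\le\kappa_dL\,\|z(\mu)-z(\nu)\|_\infty+2\epsilon_n. \tag{S2}$$

With $\nu$ ranging over the domain of $\mathcal E$, define

$$F(\zeta)=\epsilon_n+\inf_\nu\big[\mathcal E(\nu)+\kappa_dL\,\|\zeta-z(\nu)\|_\infty\big].$$

This function is finite and $\kappa_dL$-Lipschitz. Taking $\nu=\mu$ gives $F(z(\mu))\le\mathcal E(\mu)+\epsilon_n$, while (S2) gives $F(z(\mu))\ge\mathcal E(\mu)-\epsilon_n$.

The normalized potentials are uniformly bounded, so all descriptors lie in a fixed box. By the Kolmogorov–Arnold theorem [2], a continuous function on a box in $\mathbb R^n$ equals $\sum_{j=1}^{2n+1}\Phi_j\big(\sum_{a=1}^n\phi_{ja}(\zeta_a)\big)$ for continuous univariate $\Phi_j$ and $\phi_{ja}$. This is the required KAN. Quadratic splines are dense in the continuous functions on an interval, so uniform continuity of the $\Phi_j$ gives the spline statement.

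For continuity, let $\mu_k\to\mu$ weakly. The normalized potentials $u_{\mu_k}$ are uniformly bounded and uniformly Lipschitz, so every subsequence has a further subsequence converging uniformly to a convex function $u$. Gradients of convergent convex functions converge almost everywhere, so $\nabla u$ carries the uniform measure to $\mu$. By uniqueness, $u=u_\mu$. Finally, (3) implies

$$\|U_\mu-U_\nu\|_\infty\le\|u_\mu-u_\nu\|_\infty , \tag{S3}$$

and hence $z(\mu_k)\to z(\mu)$. ∎

*Derivation of Eq. (6).* For $d=1$, the slope of $u_\mu$ is $v_i$ on $(R_{i-1},R_i)$. The maximizer in (3) equals $y-v_i$ when $v_i+R_{i-1}<y<v_i+R_i$, and it is constant between these intervals. Thus $U_\mu''=1$ on these intervals and $U_\mu''=0$ almost everywhere else. Also $U_\mu'(0)=0$ and $U_\mu(0)=-u_\mu(0)=\frac12\sum_i r_iv_i$. Integrating twice gives (6).

## A Charge-Transfer Dimer

Theorems 2 and 3(a) use the same construction. Let $g_j(p,q)$ be finitely many functions on $Q\times Q$ that are affine in $p$ and in $q$ separately. Assume that their values and first partial derivatives lie in $[-1,1]$. Put $G=\max_jg_j$ and $\lambda=L/5$.

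The dimer has a diagonal Hamiltonian with levels

$$0\qquad\text{and}\qquad-\lambda\big[4(q_d-p_d)-\tfrac32+\tfrac12g_j(p,q)\big],$$

where the subscript $d$ denotes the last coordinate. It satisfies (A).

Let $A=\{v\in Q:v_d\le1/4\}$ and $B=\{v\in Q:v_d\ge3/4\}$. The bracket is nonnegative on $A\times B$ and nonpositive for every other ordered pair from $A\cup B$. Among these elements, only pairs in $A\times B$ can have a nonzero ground-state energy $E(p,q)$. In particular, pure elements and compositions supported in $B$ have energy zero, so $\mathcal E$ is also the formation energy.

For $p\in A$ and $\nu$ supported in $B$,

$$\mathcal E\big(\tfrac12\delta_p+\tfrac12\nu\big)=-\gamma\lambda\int\big[4(q_d-p_d)-\tfrac32+\tfrac12G(p,q)\big]\,d\nu(q), \tag{S4}$$

with $\gamma=1/2$ for the hull and $\gamma=1/8$ for the random solution. In the random solution, the decoration $(p,q)$ has probability $\nu(q)/4$. In any mixture with the given composition, its probability is at most $\nu(q)$, the mean number of $q$ atoms per dimer. Complete pairing attains this for all $q$, and it is optimal because $E(p,q)\le0$. Dividing by two atoms gives the two values of $\gamma$.

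## Lower Bound for Weighted Sums

*Proof of Theorem 2.* Constants $c,C>0$ depend only on $d$. Write $p_\perp,q_\perp$ for the first $d-1$ coordinates, which are absent if $d=1$. Put

$$t=p_d-\tfrac18,\qquad s=q_d-\tfrac78,\qquad\beta=\tfrac1{32d},\qquad\varphi=s-t-\beta\,p_\perp\cdot q_\perp .$$

Use the three-level dimer with $g_\pm=\pm\varphi/2$, so that $G=|\varphi|/2$.

*Step 1: an accurate model gives a low-rank kernel.* On the elements lying in $B$, let $V$ be the span of the constant function, the coordinate $q_d$, the reference energy and the $n$ embedding coordinates. Then $\dim V\le n+3$. For an element $p\in A$, linear duality gives

$$\operatorname{dist}_\infty(G(p,\cdot),V)=\tfrac12\max\Big\{\int G(p,q)\,d\sigma(q):\ \sigma\perp V,\ \|\sigma\|_1\le2\Big\}.$$

If this is nonzero, the maximum is attained at an extreme point $\sigma$, with $\|\sigma\|_1=2$. Its support has at most $n+4$ points. Otherwise some nonzero vector on that support would be orthogonal to both $V$ and $\operatorname{sgn}\sigma$, and $\sigma$ could be perturbed in both directions.

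Since $\sigma\perp1$, its positive and negative parts $\sigma^\pm$ are probability measures. The compositions $\frac12(\delta_p+\sigma^\pm)$ each have at most $n+4$ constituents, and they receive the same prediction. Their energies therefore differ by at most $2\epsilon$. By (S4),

$$\operatorname{dist}_\infty(G(p,\cdot),V)\le\frac{2\epsilon}{\gamma\lambda}.$$

Every point of $A$ or $B$ is within $2\epsilon/L$ of an element in the same region. Rounding to such elements gives a measurable kernel $R$ on $A\times B$ with

$$\big\|\,|\varphi|-R\,\big\|_\infty\le\eta:=C\epsilon/L .$$

All its rows $R(p,\cdot)$ lie in one space of dimension at most $n+3$.

*Step 2: isolate the kink.* Let $0<h\le1/32$, and restrict $p$ to $A'=\{|t|\le1/32\}$, which has volume $1/16$. The centered second difference of $|\varphi|$ in $t$, with step $h$, is

$$T=2(h-|\varphi|)_+ .$$

The same second difference of $R$ is a kernel $R'$ on $A'\times B$ of rank at most $n+3$, with $\|T-R'\|_\infty\le4\eta$.

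Fix a real $\chi\in C_c^\infty(-1,1)$ whose moments of orders $0,\dots,d-1$ vanish and for which $\int\chi(a)(1-|a|)\,da=1$. Such a function exists because $1-|a|$ is not a polynomial on $(-1,1)$. Put $P=\chi(\varphi/h)$.

For $p\in A'$ and any $q_\perp$, the interval of $s$ on which $|\varphi|\le h$ lies inside $[-1/8,1/8]$. Integrating over $s$ first, we find on $A'\times B$ that

$$\langle P,T\rangle=\frac{h^2}8,\qquad\|P\|_1=\frac{h\|\chi\|_1}{16},\qquad\|T\|_2\le h^{3/2}.$$

If $h\ge4\|\chi\|_1\eta$, it follows that

$$\langle P,R'\rangle\ge\frac{h^2}{16},\qquad\|R'\|_2\le h^{3/2}+4\eta. \tag{S5}$$

*Step 3: bound the operator norm of $P$.* Extend $f\in L^2(B)$ by zero, and define $Pf(p)=\int\chi(\varphi/h)f(q)\,dq$ for all $p\in\mathbb R^d$. Let $\hat f$ be the Fourier transform in $(q_\perp,s)$. The Fourier transform of $Pf$ in $t$ is

$$h\,\hat\chi(-h\omega)\,\hat f(-\beta\omega p_\perp,\omega).$$

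Plancherel's theorem and the substitution $k=-\beta\omega p_\perp$ give

$$\|Pf\|_2^2=\frac1{2\pi}\iint h^2|\hat\chi(h\omega)|^2\,|\beta\omega|^{1-d}\,|\hat f(k,\omega)|^2\,dk\,d\omega .$$

The vanishing moments make $|\hat\chi(\omega)|^2|\omega|^{1-d}$ bounded. Hence $\|P\|_{\rm op}\le Ch^{(d+1)/2}$.

*Step 4: compare.* We use the trace-norm method for approximate rank [22]:

$$\langle P,R'\rangle\le\|P\|_{\rm op}\|R'\|_{\rm tr}\le\|P\|_{\rm op}\sqrt{n+3}\,\|R'\|_2 .$$

Together with (S5), this gives

$$n+3\ge\frac{c\,h^{3-d}}{(h^{3/2}+\eta)^2}.$$

For small $\eta$, both $h=\eta^{2/3}$ and $h=4\|\chi\|_1\eta$ are allowed. They give $n+3\ge c\eta^{-2d/3}$ and $n+3\ge c\eta^{1-d}$, respectively. The larger bound diverges as $\eta\to0$, so the additive 3 can be absorbed. ∎

## Optimality of the Descriptor

As is customary in the theory of widths [23], we use the Borsuk–Ulam theorem: a continuous map from the sphere $S^k$ to $\mathbb R^j$, $j\le k$, takes equal values at some antipodal pair. The set

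$$\Sigma_J=\Big\{\sigma\in\mathbb R^J:\ \sum_j\sigma_j=0,\ \sum_j|\sigma_j|=2\Big\}$$

is a sphere of dimension $J-2$, with antipodal map $\sigma\mapsto-\sigma$.

*Proof of Theorem 3(a).* Put $l=\lceil(2n+2)^{1/d}\rceil$ and $h=1/(4l)$. Take as elements the point $p=0$ and a cubic grid of $J=l^d$ points $q^{(j)}\in B$ with spacing $h$. Regard $\sigma\in\Sigma_J$ as a signed measure on this grid. The map

$$\sigma\mapsto\big(z(\sigma^+),\ z(\tfrac12\delta_p+\tfrac12\sigma^+)\big)\in\mathbb R^{2n}$$

is continuous, and $J-2\ge2n$. Hence there is a $\sigma$ for which both entries are unchanged when $\sigma^+$ is replaced by $\sigma^-$.

For signs $\theta_j=\pm1$, use the dimer with

$$g_j(q)=\frac{|q|^2-|q-q^{(j)}|^2+\theta_jh^2/2}{d+1}.$$

These functions are affine and obey the required bounds. Distinct grid points are at least $h$ apart, so

$$G(q^{(j)})=\frac{|q^{(j)}|^2+\theta_jh^2/2}{d+1}. \tag{S6}$$

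By (S4), the energy difference between $\frac12(\delta_p+\sigma^+)$ and $\frac12(\delta_p+\sigma^-)$ is a term independent of $\theta$, minus $\gamma\lambda h^2\sum_j\theta_j\sigma_j/[4(d+1)]$. For one of the choices $\theta=\pm\operatorname{sgn}\sigma$, with arbitrary signs where $\sigma_j=0$, its magnitude is at least $\gamma\lambda h^2/[2(d+1)]$.

Suppose a predictor has error at most $\epsilon$ for this dimer. The compositions $\sigma^\pm$ have zero energy and equal descriptors, so $|\sum_j\sigma_jc_j|\le2\epsilon$. The predictions for $\frac12(\delta_p+\sigma^\pm)$ then differ by at most $\epsilon$, and their true energies by at most $3\epsilon$. Therefore

$$\epsilon\ge\frac{\gamma\lambda h^2}{6(d+1)}\ge c_dL\,n^{-2/d}.\qquad∎$$

*Proof of Theorem 3(b).* For $\xi\in\Sigma_{n+2}$, define a composition on $[0,1]$ by

$$\mu_\xi=\sum_j\xi_j^+\delta_{b_j},\qquad b_j=\sum_{i\le j}\xi_i^- .$$

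It depends weakly continuously on $\xi$. By Borsuk–Ulam, there is a $\xi$ for which $\mu=\mu_\xi$ and $\nu=\mu_{-\xi}$ have the same descriptor.

Divide $[0,2]$ into consecutive intervals of lengths $|\xi_j|$. By (6), the function $W=U_\mu-U_\nu$ satisfies $W''=\operatorname{sgn}\xi_j$ on the $j$th interval, and $W'(0)=W'(2)=0$. Thus $W'$ is a zigzag with slopes $\pm1$ and at most $n+1$ turning points.

The zeros of $W'$ cut $[0,2]$ into intervals of constant sign. Each has a length $\ell$ and contains $k\ge1$ turning points in its interior. Since the lengths sum to 2, one of them satisfies $\ell/k\ge2/(n+1)$. On that interval $W'$ has $k+1$ linear pieces, and a piece of length $a$ contributes at least $a^2/2$ to $\int|W'|$. By the Cauchy–Schwarz inequality,

$$2\|W\|_\infty\ge\max W-\min W\ge\frac{\ell^2}{2(k+1)}\ge\frac{\ell^2}{4k^2}\ge\frac1{(n+1)^2}.$$

By (S3), $2\|u_\mu-u_\nu\|_\infty\ge(n+1)^{-2}$.

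The normalization of $u_\mu$ gives

$$-2u_\mu(t)=\int_0^1\operatorname{sgn}(x-t)\,u_\mu'(x)\,dx=\min_{a\in[0,1]}\Big[\int|v-a|\,d\mu(v)+a(1-2t)\Big].$$

The last equality holds because $\operatorname{sgn}(x-t)(u_\mu'-a)\le|u_\mu'-a|$, with equality when $a$ is a one-sided slope of $u_\mu$ at $t$. The same formula holds for $\nu$. Hence some $a$ satisfies

$$\Big|\int|v-a|\,d(\mu-\nu)\Big|\ge\frac1{(n+1)^2}.$$

The single-site Hamiltonian with levels $\pm L(v-a)$ has $\mathcal E(\mu)=-L\int|v-a|\,d\mu$. Its energies at $\mu$ and $\nu$ differ by at least $L/(n+1)^2$. The two predictions are equal, so one of them is wrong by at least half this amount. ∎

## Electronegativity Ordering

*Proof of Proposition 4.* Let $\bar N$ be the filling, and write the two parameters as $a\pm b$. A common shift of all parameters adds a constant to (5). The equiatomic hull energy therefore has the form $L(\bar N-1)a+f(b)$, and the two pure elements have energies $L(\bar N-1)(a\pm b)+f(0)$. The formation energy is $f(b)-f(0)$.

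For each assignment of the two species to the sites, the energy is concave in $b$. Averages and infima preserve concavity, so $f$ is concave. Exchanging the species shows that $f$ is even. Thus $g(t)=f(0)-f(t/2)$ is convex and nondecreasing for $t\ge0$, with $g(0)=0$.

If $g$ is strictly increasing, a pair with the most negative formation energy consists of the two ends of the scale. Ranking all elements by their formation energy with either end gives the order. ∎

## Reduction to Few Constituents

*Proof of Proposition 5.* Let $u$ be the function (2) on $\mathbb R^d$. For each $y\in Y_m$, let $x_y$ minimize $u(x)+|x-y|^2/2$ over $\mathbb R^d$. Then $p_y=y-x_y$ is a subgradient of $u$ at $x_y$. By Carathéodory's theorem, $p_y$ is a convex combination of at most $d+1$ slopes $v_i$ that attain the maximum (2) at $x_y$.

Keep only the elements selected in this way, and let $\tilde u$ be the maximum (2) over them. For every $y\in Y_m$,

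$$u(x)\ge\tilde u(x)\ge u(x_y)+p_y\cdot(x-x_y).$$

Given $x\in Q$, take a subgradient $p\in Q$ of $u$ at $x$, and let $y$ be a grid point nearest to $x+p$. Convexity gives $u(x)-u(x_y)\le p\cdot(x-x_y)$, so

$$0\le u(x)-\tilde u(x)\le(p-p_y)\cdot(x-x_y)\le\tfrac14|x+p-y|^2\le\frac d{4m^2}.$$

Let $\nu$ be the image of the uniform measure on $Q$ under $\nabla\tilde u$. It has at most $(d+1)m^d$ constituents, and $u_\nu-\tilde u$ is constant on $Q$. Lemma S1 and the first bound of Lemma S2 give the stated estimate.

For optimality, let $\mu$ be uniform on a cubic grid of at least $2K$ points, with spacing $h$ of order $K^{-1/d}$. Any $\nu$ that uses at most $K$ of these points has $\|\mu-\nu\|_1\ge1$. Take the single-site Hamiltonian with levels $-Lg_j$, where $g_j$ is as in the proof of Theorem 3(a). By (S6), one of the choices $\theta=\pm\operatorname{sgn}(\mu-\nu)$ gives

$$|\mathcal E(\mu)-\mathcal E(\nu)|\ge\frac{Lh^2}{2(d+1)}\ge c_dL\,K^{-2/d}.\qquad∎$$
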